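# Kreĭn's formula without the invertibility hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posilicano's Kreĭn-like formula constructs a singular perturbation of a self-adjoint operator from a trace map $\tau$ and a parameter $\Theta$, provided $\Theta+\Gamma_z$ is boundedly invertible. We relax the boundary condition and replace this hypothesis by a necessary and sufficient condition, under which the formula holds as a strong limit. For Hilbert trace spaces and $\tau$ with dense, non-closed range, the new formula produces every self-adjoint extension, already from trace-class parameters. We also compute the deficiency indices for $\Theta-\alpha$ and almost every real $\alpha$. For Hilbert–Schmidt $\tau$ with dense range, the old hypothesis fails on the whole essential spectrum of $\Theta$. The new one fails, up to a null set, exactly on an essential support of the absolutely continuous spectrum.

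## 1. Setting and known results

Let $A$ be self-adjoint in a Hilbert space $\mathcal H$, let $X$ be a Banach space, and let $\tau:\operatorname{dom}A\to X$ be bounded for the graph norm. Put $S=A|_{\ker\tau}$. We identify operators with their graphs and allow linear relations.

Inner products are antilinear in the first variable. We write $X^*$ for the dual with the conjugate complex structure, so $\langle q,x\rangle$ is antilinear in $q$, and we set $\langle x,q\rangle=\overline{\langle q,x\rangle}$. If $X$ is a Hilbert space, $X^*=X$. For $z\in\rho(A)$ put
$$R_z=(z-A)^{-1},\qquad \breve G_z=\tau R_z,\qquad G_z=(\breve G_{\bar z})^*,$$
$$G_\circ=\tfrac12(G_i+G_{-i}),\qquad \Gamma_z=\tau(G_\circ-G_z).$$
These operators are bounded. By [P1, Lemmas 2.1 and 2.2],
$$G_w-G_z=(z-w)R_wG_z,\quad \Gamma_z-\Gamma_w=(z-w)\breve G_wG_z,\quad \langle p,\Gamma_zq\rangle=\langle\Gamma_{\bar z}p,q\rangle. \tag{1}$$
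Consequently
$$\operatorname{Im}\langle q,\Gamma_zq\rangle=\operatorname{Im}z\,\|G_zq\|^2,\qquad \|G_zq\|=\|G_{\bar z}q\|. \tag{2}$$
Also $G_i=UG_{-i}$, where $U=1-2iR_i$ is unitary. If $X$ is a Hilbert space, then
$$\Gamma_{\pm i}=\pm iB,\qquad B:=G_i^*G_i=G_{-i}^*G_{-i}.$$

Let $\Theta\subset X^*\times X$ be *symmetric*: $\langle p,x\rangle=\langle y,q\rangle$ for all $(q,x),(p,y)\in\Theta$. Posilicano's main theorem [P1, Theorem 2.1], stated for operators $\Theta$, assumes:

* **(h1)** $\Theta+\Gamma_z$ and $\Theta+\Gamma_{\bar z}$ have bounded, everywhere defined inverses for some $z\in\rho(A)$.
* **(h2)** $\operatorname{ran}G_z\cap\operatorname{dom}A=\{0\}$.

It concludes that $R_z+G_z(\Theta+\Gamma_z)^{-1}\breve G_z$ is the resolvent of a self-adjoint operator $A_\Theta\supset S$. Our normalization of $\Gamma$ loses no generality [P1, Remark 2.3].

The strongest related results I know are the following.

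1. For Hilbert $X$, Cacciapuoti, Fermi and Posilicano [CFP] proved that (h1) implies invertibility, and the formula, on all of $\rho(A)\cap\rho(A_\Theta)$. The variant of Mantile and Posilicano [MP] also requires the middle factor to be bounded.
2. If $\tau$ maps onto a Hilbert space and has dense kernel, self-adjoint relations $\Theta$ give all self-adjoint extensions [P2]. Otherwise one can obtain them all by *changing the parameter space* to $\operatorname{ran}\tau$ with a new norm [DM, BM].
3. In the given space, self-adjointness of $\Theta$ does not imply essential self-adjointness of $A_\Theta$. Sufficient conditions appear in [BLLR, BM]. Derkach, Hassi and Malamud [DHM] prove Kreĭn's formula for general $A_\Theta$ as an identity between relations, which by itself does not yield a self-adjoint operator.

## 2. New results

Let $\mathcal T_\Theta$ be the linear space of triples $(h,q,b)\in\mathcal H^2\times X^*\times X$, $h=(\phi,\phi')$, such that
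$$\phi=R_zf+G_zq,\qquad \breve G_zf-b\in(\Theta+\Gamma_z)q,\qquad\text{where } f=z\phi-\phi'. \tag{3}$$
By (1) and the resolvent identity, the first condition does not depend on $z\in\rho(A)$. Given the first, the second reads
$$\tau(\phi-G_\circ q)-b\in\Theta q .$$
Thus $b$ is the error in the boundary condition. The usual realization is
$$A_\Theta=\{h:(h,q,0)\in\mathcal T_\Theta\text{ for some }q\}.$$

**Definition 1.** The *relaxed realization* is $\widehat A_\Theta=\{h\in\mathcal H^2:\lim_{\varepsilon\downarrow0}\kappa_\varepsilon(h)=0\}$, where
$$\kappa_\varepsilon(h)=\inf\big\{\|h-k\|+\varepsilon^{1/2}\|q\|+\varepsilon^{-1/2}\|b\|:(k,q,b)\in\mathcal T_\Theta\big\}.$$

**Definition 2.** A *regularization* of $\Theta$ is a family of bounded operators $E^\pm_\varepsilon:X^*\to X$, $0<\varepsilon\le1$, with
$$\|E_\varepsilon^\pm\|\le c\varepsilon,\qquad\langle p,E^+_\varepsilon q\rangle=\langle E^-_\varepsilon p,q\rangle,\qquad\operatorname{Im}\langle q,E^+_\varepsilon q\rangle\ge0,$$
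such that, for some $z_0\in\mathbb C_+$, both $\Theta+\Gamma_{z_0}+E^+_\varepsilon$ and $\Theta+\Gamma_{\bar z_0}+E^-_\varepsilon$ have everywhere defined inverses of norm at most $c/\varepsilon$.

Under (h1) one can take $E^\pm_\varepsilon=0$, since invertibility is an open condition in $z$. If $X$ is a Hilbert space, $E^\pm_\varepsilon=\pm i\varepsilon$ works for **every** self-adjoint operator $\Theta$, with $z_0=i$. We call this the *standard* regularization. For $z\in\mathbb C_\pm$ write
$$\Lambda_\varepsilon(z)=(\Theta+\Gamma_z+E^\pm_\varepsilon)^{-1},\qquad \mathcal R_\varepsilon(z)=R_z+G_z\Lambda_\varepsilon(z)\breve G_z.$$
Lemma 4 shows that these exist for all non-real $z$.

**Theorem 1.** *Let $X$ be any Banach space and $\Theta$ any symmetric relation.*

**(a)** *$\widehat A_\Theta$ is closed and symmetric, and $S\subset\overline{A_\Theta}\subset\widehat A_\Theta$. It is an operator if $\ker\tau$ is dense.*

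*For the remaining statements, suppose a regularization is given.*

**(b)** *For non-real $z$, a vector $f$ lies in $\operatorname{ran}(z-\widehat A_\Theta)$ if and only if $x=\breve G_zf$ satisfies*
$$\varepsilon^{1/2}\|\Lambda_\varepsilon(z)x\|\to0\quad\text{and}\quad G_z\Lambda_\varepsilon(z)x\text{ converges in }\mathcal H\qquad(\varepsilon\downarrow0). \tag{h}$$
*Hence $\widehat A_\Theta$ is self-adjoint if and only if (h) holds for $z=\pm i$ and all $x\in\operatorname{ran}\tau$. In that case, for all non-real $z$ and every regularization,*
$$(z-\widehat A_\Theta)^{-1}=R_z+\operatorname*{s-lim}_{\varepsilon\downarrow0}G_z\Lambda_\varepsilon(z)\breve G_z. \tag{4}$$

**(c)** *$\widehat A_\Theta$ is self-adjoint if $A_\Theta$ is essentially self-adjoint, and also if*
$$\sum_{k\ge0}2^{-k}\|\Lambda_{2^{-k}}(\pm i)x\|^2<\infty\qquad\text{for all }x\in\operatorname{ran}\tau. \tag{5}$$

**(d)** *For the standard regularization, suppose that $\mathcal R_\varepsilon(z)$ converges weakly, at one non-real $z$, to the resolvent of a self-adjoint relation $\widetilde A$. Then $\widetilde A=\widehat A_\Theta$.*

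This contains Posilicano's theorem. Under (h1), take $E^\pm_\varepsilon=0$. Then (3) shows that $z-A_\Theta$ is onto for non-real $z$, so $A_\Theta=\widehat A_\Theta$ and (4) is his formula. It extends by continuity to real points of invertibility, and (h2) makes $A_\Theta$ single-valued. To compare the hypotheses, note that the terms of (5) are always bounded, whereas under (h1) they are $O(2^{-k})$.

In the next two theorems $\mathcal H$ and $X$ are separable Hilbert spaces, $\Theta$ is a self-adjoint operator in $X$, and the regularization is the standard one.

**Theorem 2 (all extensions).** *Let $\tau$ have dense range.*

**(a)** *Suppose (h1) fails for $\Theta$. For every self-adjoint relation $\widetilde A\supset S$ and every $\eta>0$ there is a self-adjoint trace-class $V$ with $\|V\|_1\le\eta$ and $\widehat A_{\Theta+V}=\widetilde A$.*

**(b)** *Suppose $\tau$ is not surjective. Then every self-adjoint extension of $S$ is given by (4) with a trace-class parameter. Moreover, there is a self-adjoint extension $\widetilde A\neq S$ such that $A_{\Theta'}\subset\widetilde A$ implies $A_{\Theta'}=S$, for every symmetric relation $\Theta'$ in $X$.*

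So (4) reaches extensions that no exact boundary condition in $X$ reaches, even after closure. Part (a) also shows that (h1) is really a stability condition. Where it holds, the resolvent depends continuously on $\Theta$. Where it fails, arbitrarily small perturbations give every extension.

Let $n_\pm(\alpha)=\dim\operatorname{ran}(\pm i-\widehat A_{\Theta-\alpha})^\perp$. For a self-adjoint $H$, let $m_{ac}(H;\alpha)\in\{0,1,\dots,\infty\}$ be the multiplicity function of its absolutely continuous part, defined for Lebesgue-almost every $\alpha$. Consider the contraction semigroups
$$T_\pm(t)=e^{t(\pm i\Theta-B)},\qquad t\ge0 .$$
The limit $[x,y]_\pm=\lim_{t\to\infty}\langle T_\pm(t)x,T_\pm(t)y\rangle$ exists by monotonicity and polarization. On the Hilbert space obtained from this semi-inner product, $T_\pm$ induces an isometric semigroup. Extend it to a unitary group, and restrict to the smallest reducing subspace containing the classes of $\operatorname{ran}\tau$. Write the resulting group as $e^{\pm itH_\pm}$.

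**Theorem 3 (almost every coupling).**

**(a)** *For almost every $\alpha\in\mathbb R$, the strong limit in (4) for the parameter $\Theta-\alpha$ exists at all non-real $z$, and*
$$n_\pm(\alpha)=m_{ac}(H_\pm;\alpha).$$
*The relation $\widehat A_{\Theta-\alpha}$ is self-adjoint for almost every $\alpha$ if and only if $T_\pm(t)x\to0$ as $t\to\infty$, for both signs and all $x\in\operatorname{ran}\tau$.*

**(b)** *Let $\tau:\operatorname{dom}A\to X$ be Hilbert–Schmidt. Let $\Theta_\tau$ be the part of $\Theta$ in the smallest reducing subspace containing $\operatorname{ran}\tau$. For almost every $\alpha$, the limit at $z=\pm i$ exists in norm and*
$$n_+(\alpha)=n_-(\alpha)=m_{ac}(\Theta_\tau;\alpha). \tag{6}$$

**(c)** *If $\tau$ has dense range and is not Hilbert–Schmidt, there is a bounded, purely absolutely continuous $\Theta$ with $n_\pm\equiv0$. Thus, for dense range, (6) holds for all $\Theta$ if and only if $\tau$ is Hilbert–Schmidt.*

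For example, let $\tau$ be Hilbert–Schmidt with dense range, and let $\Theta$ have purely singular spectrum equal to $\mathbb R$. By Lemma 5 below, (h1) fails for $\Theta-\alpha$ for *every* $\alpha$. Nevertheless (4) is a self-adjoint resolvent for almost every $\alpha$.

**Borrowed ideas.** The functional $\kappa_\varepsilon$ is modelled on Peetre's $K$-functional. Absorption in a coefficient is used for sign-changing problems in [BCC]. The groups $e^{\pm itH_\pm}$ are unitary asymptotes, and the proof of Theorem 3(a) adapts the Sz.-Nagy–Foiaş link between stability and inner characteristic functions [SF]. The proof of Theorem 3(c) adapts Carleman's test for Jacobi matrices.

## 3. Proof of Theorem 1

Let $\omega(h_1,h_2)=\langle\phi_1,\phi_2'\rangle-\langle\phi_1',\phi_2\rangle$, so that $|\omega(h_1,h_2)|\le\|h_1\|\|h_2\|$. Given two triples in $\mathcal T_\Theta$, use (3) at $\bar z$ for the first and at $z$ for the second. This gives
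$$\omega(h_1,h_2)=\langle f_1,\phi_2\rangle-\langle\phi_1,f_2\rangle=\langle\breve G_{\bar z}f_1,q_2\rangle-\langle q_1,\breve G_zf_2\rangle .$$
By (1) and the symmetry of $\Theta$, we obtain Green's identity
$$\omega(h_1,h_2)=\langle b_1,q_2\rangle-\langle q_1,b_2\rangle. \tag{7}$$

**Proof of (a).** Each $\kappa_\varepsilon$ is a seminorm with $\kappa_\varepsilon(h)\le\|h\|$, so $\widehat A_\Theta$ is a closed subspace. It clearly contains $A_\Theta$, which contains $S$. Every $h\in\widehat A_\Theta$ has approximants $(k_\varepsilon,q_\varepsilon,b_\varepsilon)\in\mathcal T_\Theta$ with
$$k_\varepsilon\to h,\qquad\|q_\varepsilon\|=o(\varepsilon^{-1/2}),\qquad\|b_\varepsilon\|=o(\varepsilon^{1/2}). \tag{8}$$
Applying (7) to two such families at the same $\varepsilon$ shows that $\omega$ vanishes on $\widehat A_\Theta$. Finally, a symmetric relation with dense domain is an operator. ∎

Below, $E_\varepsilon$ means $E_\varepsilon^\pm$ for $z\in\mathbb C_\pm$. Constants $c$ are independent of $\varepsilon$ and locally uniform in $z$.

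**Lemma 4.** *For every non-real $z$, $\Lambda_\varepsilon(z):X\to X^*$ is everywhere defined, and*
$$\|\Lambda_\varepsilon(z)\|\le\frac c\varepsilon,\qquad\|G_z\Lambda_\varepsilon(z)\|+\|\Lambda_\varepsilon(z)\breve G_z\|\le\frac c{\sqrt\varepsilon},\qquad\|G_z\Lambda_\varepsilon(z)\breve G_z\|\le\frac1{|\operatorname{Im}z|}.$$

*Proof.* If $x\in(\Theta+\Gamma_z+E_\varepsilon)q$, taking imaginary parts and using (2) gives
$$|\operatorname{Im}z|\,\|G_zq\|^2\le|\langle q,x\rangle|. \tag{9}$$

Suppose the first bound holds at $z$ and $\bar z$. Then (9) gives the bound on $G_z\Lambda_\varepsilon(z)$, and likewise at $\bar z$. Symmetry gives
$$\langle y,\Lambda_\varepsilon(z)x\rangle=\langle\Lambda_\varepsilon(\bar z)y,x\rangle\qquad(x,y\in X). \tag{10}$$
Hence $\|\Lambda_\varepsilon(z)\breve G_z\|=\|G_{\bar z}\Lambda_\varepsilon(\bar z)\|$. For $x=\breve G_zf$, the right side of (9) is at most $\|G_{\bar z}q\|\|f\|$, so (2) gives the last bound. In particular, all the bounds hold at $z_0$ and $\bar z_0$.

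Now let $z\in\mathbb C_+$ and $x\in(\Theta+\Gamma_z+E_\varepsilon)q$. By (1),
$$q=\Lambda_\varepsilon(z_0)x-(z-z_0)\Lambda_\varepsilon(z_0)\breve G_{z_0}G_zq .$$
With (9), this yields $\|q\|\le c\varepsilon^{-1}\|x\|+c\varepsilon^{-1/2}\|q\|^{1/2}\|x\|^{1/2}$. Therefore $\|q\|\le c\varepsilon^{-1}\|x\|$.

This a priori bound is uniform on the segment from $z_0$ to $z$. For fixed $\varepsilon$, finitely many Neumann-series steps therefore carry invertibility from $z_0$ to $z$. The lower half-plane is treated in the same way. ∎

**Proof of (b).** Let $h=(\phi,\phi')\in\widehat A_\Theta$ and $f=z\phi-\phi'$. Take approximants as in (8), with $k_\varepsilon=(\phi_\varepsilon,\phi'_\varepsilon)$ and $f_\varepsilon=z\phi_\varepsilon-\phi_\varepsilon'\to f$. By (3),
$$\Lambda_\varepsilon(z)\breve G_zf-q_\varepsilon=\Lambda_\varepsilon(z)\breve G_z(f-f_\varepsilon)+\Lambda_\varepsilon(z)(b_\varepsilon-E_\varepsilon q_\varepsilon).$$
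Here $b_\varepsilon-E_\varepsilon q_\varepsilon=o(\varepsilon^{1/2})$. By Lemma 4, the right side is $o(\varepsilon^{-1/2})$ and its image under $G_z$ tends to $0$. Since $G_zq_\varepsilon=\phi_\varepsilon-R_zf_\varepsilon\to\phi-R_zf$, condition (h) holds and $\mathcal R_\varepsilon(z)f\to\phi$.

Conversely, for any $f$ put $q_\varepsilon=\Lambda_\varepsilon(z)\breve G_zf$ and $\phi_\varepsilon=\mathcal R_\varepsilon(z)f$. Then
$$\big((\phi_\varepsilon,z\phi_\varepsilon-f),\,q_\varepsilon,\,E_\varepsilon q_\varepsilon\big)\in\mathcal T_\Theta. \tag{11}$$
Under (h), $\phi_\varepsilon$ has a limit $\phi$ and these triples satisfy (8). So $(\phi,z\phi-f)\in\widehat A_\Theta$.

The remaining claims follow from $\operatorname{ran}\breve G_z=\operatorname{ran}\tau$ and the range criterion for self-adjointness. ∎

**Proof of (c).** The first claim follows from (a), because a self-adjoint relation has no proper symmetric extension.

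Assume (5). Let $z=\pm i$, $x\in\operatorname{ran}\tau$, $\varepsilon_k=2^{-k}$ and $q_k=\Lambda_{\varepsilon_k}(z)x$. For $\varepsilon_{k+1}\le\varepsilon\le\varepsilon_k$ we have
$$\Lambda_\varepsilon(z)x-q_k=\Lambda_\varepsilon(z)(E_{\varepsilon_k}-E_\varepsilon)q_k. \tag{12}$$
By Lemma 4,
$$\varepsilon^{1/2}\|\Lambda_\varepsilon(z)x\|+\|G_z\Lambda_\varepsilon(z)x-G_zq_k\|\le c\,\varepsilon_k^{1/2}\|q_k\|\to0 .$$
It remains to show that $G_zq_k$ is Cauchy.

For $g\in\mathcal H$ put $p_k=\Lambda_{\varepsilon_k}(\bar z)\breve G_{\bar z}g$. By (5) and the uniform boundedness principle, $\sum\varepsilon_k\|p_k\|^2\le c\|g\|^2$. By (10) and (12),
$$|\langle g,G_z(q_{k+1}-q_k)\rangle|\le c\,\varepsilon_k\|p_{k+1}\|\|q_k\|.$$
Cauchy–Schwarz now gives, for $m>n$,
$$\|G_z(q_m-q_n)\|^2\le c\sum_{k\ge n}\varepsilon_k\|q_k\|^2\to0 .\qquad∎$$

**Proof of (d).** Apply (7) to the triple (11) and itself. For $z\in\mathbb C_\pm$ this gives
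$$\operatorname{Im}z\,\|\phi_\varepsilon\|^2\pm\varepsilon\|q_\varepsilon\|^2=\operatorname{Im}\langle\phi_\varepsilon,f\rangle. \tag{13}$$
The weak limit $\phi=(z-\widetilde A)^{-1}f$ satisfies $\operatorname{Im}z\,\|\phi\|^2=\operatorname{Im}\langle\phi,f\rangle$. Expanding $\|\phi_\varepsilon-\phi\|^2$, we obtain
$$|\operatorname{Im}z|\,\|\phi_\varepsilon-\phi\|^2+\varepsilon\|q_\varepsilon\|^2\to0 .$$
So $(\phi,z\phi-f)\in\widehat A_\Theta$ for every $f$. Thus $\widetilde A\subset\widehat A_\Theta$, and equality follows from (a). ∎

## 4. Proof of Theorem 2

**Lemma 5.** *Let $X$ be a Hilbert space, $\Theta$ a self-adjoint operator, and $\operatorname{ran}\tau$ dense. Then (h1) fails if and only if $0\in\sigma_{ess}(\Theta^2+B)$. For compact $\tau$ this means $0\in\sigma_{ess}(\Theta)$.*

*Proof.* By Lemma 4 with $E^\pm_\varepsilon=0$, (h1) is equivalent to invertibility of both $\Theta\pm iB$. These operators are mutually adjoint, so this means that both are bounded below.

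For unit vectors $q_n$, taking imaginary parts shows that $(\Theta\pm iB)q_n\to0$ if and only if $\|\Theta q_n\|^2+\langle q_n,Bq_n\rangle\to0$. So (h1) fails exactly when $0\in\sigma(\Theta^2+B)$. Since $B$ is injective, $0$ is not an eigenvalue. The last claim follows from Weyl's theorem. ∎

**Proof of (a).** We may assume $\eta\le1$. The idea is to add to $q$ very large components that $G_i$ and $\Theta$ almost annihilate. A small $V$ acting on these components then cancels the boundary error.

*Step 1: approximating $\widetilde A$.* The deficiency spaces of $S$ are
$$\mathcal N_\pm=\operatorname{ran}(S\pm i)^\perp=(\ker\breve G_{\mp i})^\perp=\overline{G_{\pm i}\operatorname{dom}\Theta}.$$
They are infinite-dimensional, because $X$ is (by Lemma 5) and $G_{\pm i}$ are injective. By von Neumann's formula, which also holds for relations [BHS, §1.7], there is a unitary $W:\mathcal N_+\to\mathcal N_-$ with
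$$\widetilde A=S\oplus\{(g+Wg,\,i(g-Wg)):g\in\mathcal N_+\}. \tag{14}$$
Conversely, every such $W$ gives a self-adjoint extension.

Let $(g_j)$ be an orthonormal basis of $\mathcal N_+$. The vectors $h_j=\frac12(g_j+Wg_j,\,i(g_j-Wg_j))$ form an orthonormal basis of $\widetilde A\ominus S$.

Fix $n$. By density and Gram–Schmidt, there are orthonormal systems $(g_{jn}^\pm)_{j\le n}$ in $G_{\pm i}\operatorname{dom}\Theta$ as close as we like to $(g_j)_{j\le n}$ and $(Wg_j)_{j\le n}$, respectively. With $(e_j)$ the standard basis of $\mathbb C^n$, define $K_n:\mathbb C^n\to\mathcal H^2$ by
$$K_ne_j=\tfrac12\big(g^+_{jn}+g^-_{jn},\,i(g^+_{jn}-g^-_{jn})\big).$$
We arrange that $K_n$ is within $1/n$ in norm of the isometry $e_j\mapsto h_j$. By orthonormality, $\omega$ vanishes on $\operatorname{ran}K_n$.

For $p\in\operatorname{dom}\Theta$, (3) gives
$$\big((G_{\pm i}p,\pm iG_{\pm i}p),\,p,\,-(\Theta\pm iB)p\big)\in\mathcal T_\Theta. \tag{15}$$
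So there are linear maps $P_n:\mathbb C^n\to\operatorname{dom}\Theta$ and $C_n:\mathbb C^n\to X$ with $(K_nv,P_nv,C_nv)\in\mathcal T_\Theta$ for all $v$. Since $\omega$ vanishes on $\operatorname{ran}K_n$ and on $\widetilde A$, (7) yields
$$C_n^*P_n=P_n^*C_n,\qquad\|C_{n+1}^*P_n-P_{n+1}^*C_n\|\le3/n. \tag{16}$$

*Step 2: constructing $V$.* Put
$$a_n=1+\|P_n\|+\|C_n\|,\qquad N_0=1,\qquad N_n=3n\,2^na_n^2N_{n-1}^2/\eta .$$
We construct isometries $J_n:\mathbb C^n\to\operatorname{dom}\Theta$ and self-adjoint finite-rank operators $V_n$ with $\|V_n\|_1\le2^{-n}\eta$. Given those with smaller index, set
$$V_{<n}=\sum_{m<n}V_m,\qquad Y_n=C_n-V_{<n}P_n .$$
Then $\|Y_n\|\le a_n$, and $Y_n^*P_n$ is self-adjoint by (16).

By Lemma 5, the spectral subspace of $\Theta^2+B$ for $[0,\delta]$ is infinite-dimensional for every $\delta>0$. We can therefore choose $J_n$ so that
$$\|G_iJ_n\|+\|(\Theta+iB)J_n\|\le\frac1{nN_nN_{n+1}}, \tag{17}$$
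with range orthogonal to the ranges of $V_m,J_m$ for $m<n$ and of $P_m,C_m$ for $m\le n+1$. In particular $J_n^*Y_n=0$. Define
$$Q_n=P_n+N_nJ_n,\qquad V_n=\frac{Y_nJ_n^*+J_nY_n^*}{N_n}-\frac{J_n(Y_n^*P_n)J_n^*}{N_n^2}.$$
Then $\|Q_n\|\le2N_n$, the operator $V_n$ is self-adjoint, and $\|V_n\|_1\le3na_n^2/N_n\le2^{-n}\eta$. Put $V=\sum_nV_n$.

*Step 3: the boundary error.* The orthogonality relations give $V_nQ_n=Y_n$ and $V_{<n}Q_n=V_{<n}P_n$. Hence
$$V_{<n+1}Q_n=C_n.$$
For $m>n$ we have $J_m^*Q_n=0$, so $V_mQ_n=N_m^{-1}J_mY_m^*Q_n$.

For $m=n+1$,
$$Y_{n+1}^*Q_n=C_{n+1}^*Q_n-P_{n+1}^*V_{<n+1}Q_n=C_{n+1}^*P_n-P_{n+1}^*C_n,$$
which has norm at most $3/n$ by (16). For $m\ge n+2$,
$$\|V_mQ_n\|\le2a_mN_n/N_m\le2^{-m}/N_{n+1}.$$
Summing these estimates,
$$\|C_n-VQ_n\|\le\frac4{nN_{n+1}}. \tag{18}$$

*Step 4: conclusion.* Fix $j$ and let $n\ge j$. To $(K_ne_j,P_ne_j,C_ne_j)$ add the triple (15) with the upper sign and $p=N_nJ_ne_j$. Replacing $\Theta$ by $\Theta+V$ changes the error $b$ to $b-Vq$. By (17) and (18), we obtain triples $(k_n,q_n,b_n)\in\mathcal T_{\Theta+V}$ with $q_n=Q_ne_j$ and
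$$k_n\to h_j,\qquad\|q_n\|\le2N_n,\qquad\|b_n\|\le\frac5{nN_{n+1}}.$$

Fix $\delta>0$. For small $\varepsilon$, choose $n$ with $N_n\le\delta\varepsilon^{-1/2}<N_{n+1}$. Then, for the parameter $\Theta+V$,
$$\kappa_\varepsilon(h_j)\le\|h_j-k_n\|+2\delta+\frac5{n\delta}.$$
As $\varepsilon\downarrow0$ we have $n\to\infty$, so $\limsup\kappa_\varepsilon(h_j)\le2\delta$. Since $\delta$ is arbitrary, $h_j\in\widehat A_{\Theta+V}$.

This relation is closed and contains $S$, so it contains $\widetilde A$. Being symmetric, it equals $\widetilde A$. ∎

**Proof of (b).** Since $\operatorname{ran}B\subset\operatorname{ran}\tau\ne X$, (h1) fails for $\Theta=0$. So (a) gives the first claim.

For the second we use a theorem of von Neumann [FW, Theorem 3.6]: if $\mathcal M$ is the non-closed range of a bounded operator in a separable Hilbert space, some unitary $W_0$ satisfies $W_0\mathcal M\cap\mathcal M=\{0\}$.

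Apply it in $\mathcal N_+$ to $\mathcal M=\operatorname{ran}G_i=\operatorname{ran}(G_iG_i^*)^{1/2}$, which is non-closed by the closed range theorem. The operator $Z=W_0(G_iG_i^*)^{1/2}W_0^*$ is self-adjoint and injective on $\mathcal N_+$, and $\operatorname{ran}Z\cap\mathcal M=\{0\}$. Define $\widetilde A$ by (14) with
$$W=U^*(iZ-1)(1+iZ)^{-1}.$$
Let $(\phi,\phi')\in\widetilde A$ have component $g$ in (14), and put $f=i\phi-\phi'$. Then
$$\phi-R_if=g+UWg=2iZ(1+iZ)^{-1}g .$$
If $(\phi,\phi')\in A_{\Theta'}$, this vector lies in $\mathcal M$ by (3). Hence $g=0$ and $(\phi,\phi')\in S$. ∎

## 5. Proof of Theorem 3

We use three standard facts about separable Hilbert spaces.

* **(F)** A bounded analytic operator function on a half-plane has strong boundary limits almost everywhere [SF, §V.2].
* **(BE)** If $H$ is self-adjoint and $C$ is Hilbert–Schmidt, then $C^*(H-\alpha\pm i\varepsilon)^{-1}C$ converges in Hilbert–Schmidt norm as $\varepsilon\downarrow0$, for almost every $\alpha$. This is due to de Branges and to Birman and Èntina; see [Y, §6.1].
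* **(M)** Suppose the vectors $x_j$ generate the whole space under a self-adjoint $H$ with spectral measure $\mathsf E$. Let $\rho_{jk}$ be the density of the absolutely continuous part of $\langle x_j,\mathsf E(\cdot)x_k\rangle$. Then $m_{ac}(H;\alpha)=\sup_n\operatorname{rank}(\rho_{jk}(\alpha))_{j,k\le n}$ almost everywhere. Indeed, in a direct integral representation, $(\rho_{jk}(\alpha))$ is the Gram matrix of vectors that span the fibre.

We treat the upper sign; the lower sign is analogous. Put $L=\Theta+iB$ and $w=\alpha-i\varepsilon$. For the parameter $\Theta-\alpha$ we have $\Lambda_\varepsilon(i)=(L-w)^{-1}$. Fix an orthonormal basis $(f_j)$ of $\mathcal H$ and put $x_j=\breve G_if_j$. These vectors span a dense subspace of $\operatorname{ran}\tau$.

**Proof of (a).** For $z\in\mathbb C_+$, the function $G_z(\Theta+\Gamma_z-w)^{-1}\breve G_z$ is analytic in $z$ and in $w\in\mathbb C_-$. By Lemma 4 its norm is at most $1/\operatorname{Im}z$. Apply (F) for a countable dense set of $z$, and then Vitali's theorem in $z$. This gives the strong limits for all $z\in\mathbb C_+$ and all $\alpha$ outside one null set.

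For such $\alpha$, (13) and polarization show that the uniformly bounded operators
$$M_\varepsilon(\alpha)=\varepsilon\big((L-w)^{-1}\breve G_i\big)^*(L-w)^{-1}\breve G_i$$
converge weakly to some $M(\alpha)\ge0$. By Theorem 1(b), $\operatorname{ran}(i-\widehat A_{\Theta-\alpha})=\ker M(\alpha)$. Therefore
$$n_+(\alpha)=\operatorname{rank}M(\alpha). \tag{19}$$

Next we show that $\langle f,M_\varepsilon(\cdot)g\rangle\to\langle f,M(\cdot)g\rangle$ in $L^1(\mathbb R)$. By polarization we may take $f=g$. Put $x=\breve G_if$, $q_w=(L-w)^{-1}x$ and
$$v(w)=\operatorname{Im}\langle q_w,x\rangle=\varepsilon\|q_w\|^2+\langle q_w,Bq_w\rangle\ \ge\ \langle f,M_\varepsilon(\alpha)f\rangle .$$
The function $v$ is harmonic and nonnegative. It is bounded by $\|f\|^2$, by (2) and Lemma 4. Hence it is the Poisson integral of its boundary function $v_0$.

The bound $y\,v(-iy)\le\|x\|^2$, as $y\to\infty$, shows that $v_0\in L^1$. So $v(\cdot-i\varepsilon)\to v_0$ almost everywhere and in $L^1$. The generalized dominated convergence theorem proves the claim.

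Now
$$(L-w)^{-1}=-i\int_0^\infty e^{-it\alpha-\varepsilon t}\,T_+(t)\,dt .$$
For $x=\breve G_if$, $y=\breve G_ig$ and $s\ge0$, Plancherel's theorem gives
$$\frac1\pi\int e^{is\alpha}\langle f,M_\varepsilon(\alpha)g\rangle\,d\alpha=2\varepsilon\int_0^\infty e^{-\varepsilon(2t+s)}\langle T_+(t)x,T_+(t+s)y\rangle\,dt .$$
Letting $\varepsilon\downarrow0$, we obtain
$$\frac1\pi\int e^{is\alpha}\langle f,M(\alpha)g\rangle\,d\alpha=[x,T_+(s)y]_+ . \tag{20}$$

Exchanging $f$ and $g$ and conjugating gives the matrix elements of $e^{isH_+}$ for negative $s$ as well. Thus the spectral measure of $H_+$ between the classes of $x_j$ and $x_k$ is $\pi^{-1}\langle f_j,M(\alpha)f_k\rangle\,d\alpha$. By (M) and (19), $n_+=m_{ac}(H_+;\cdot)$ almost everywhere.

Finally, (20) with $s=0$ and $f=g$ shows that $M=0$ almost everywhere if and only if $T_+(t)x\to0$ for every $x\in\operatorname{ran}\tau$. ∎

**Proof of (b).** Put $F(w)=\breve G_i^*(\Theta-w)^{-1}\breve G_i$. Then $\operatorname{Re}(1+iF(w))\ge1$. Since $B=\breve G_i\breve G_i^*$,
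$$(L-w)^{-1}\breve G_i=(\Theta-w)^{-1}\breve G_i\,(1+iF(w))^{-1}.$$
It follows that
$$G_i(L-w)^{-1}\breve G_i=UF(1+iF)^{-1},\qquad M_\varepsilon=\big((1+iF)^{-1}\big)^*(-\operatorname{Im}F)(1+iF)^{-1}. \tag{21}$$

By (BE), $F(\alpha-i0)$ exists in norm for almost every $\alpha$. The operator $1+iF(\alpha-i0)$ is invertible because its real part is at least $1$. This proves norm convergence, and (19) gives
$$n_+(\alpha)=\operatorname{rank}\operatorname{Im}F(\alpha-i0).$$
By the scalar Fatou theorem, $-\pi^{-1}\langle f_j,\operatorname{Im}F(\alpha-i0)f_k\rangle$ is almost everywhere the spectral density of $\Theta$ between $x_j$ and $x_k$. Applying (M) to $\Theta_\tau$ proves (6). ∎

**Proof of (c).** The operator $B$ is injective and not trace class. Use the functional calculus to round it down to powers of $2$. This gives $B'$ with $B'\le B\le2B'$ and an orthonormal eigenbasis $B'e_n=\beta_ne_n$, where $\sum\beta_n=\infty$. Each $e_n$ lies in a spectral subspace of $B$ away from $0$, so $e_n\in\operatorname{ran}B\subset\operatorname{ran}\tau$.

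Order the basis so that
$$\sum_n\min(\beta_n,\beta_{n+1})=\infty .$$
If $\beta_n\to0$, use decreasing order. Otherwise infinitely many eigenvalues exceed a positive constant, and we place these in adjacent pairs.

Define $\Theta e_n=e_{n-1}+e_{n+1}$ for $n\ge1$, with $e_0=0$. This is the free Jacobi matrix, which has purely absolutely continuous spectrum $[-2,2]$.

Fix $\alpha\in\mathbb R$. By (3),
$$\operatorname{ran}(i-A_{\Theta-\alpha})=\{f:\breve G_if\in\operatorname{ran}(L-\alpha)\}.$$
Let $g$ be orthogonal to this space. Then $g\perp\ker\breve G_i$, so $g\in\overline{\operatorname{ran}G_{-i}}$. Since $B'\le G_{-i}^*G_{-i}\le2B'$, we can write
$$g=\lim_nG_{-i}\gamma^{(n)},\qquad\gamma^{(n)}=\sum_{k\le n}\gamma_ke_k,\qquad\sum_k\beta_k|\gamma_k|^2<\infty.$$
Choose $u_k$ with $\breve G_iu_k=e_k$. Then $\langle g,u_k\rangle=\bar\gamma_k$. The vector
$$f=\sum_{k\le n+1}\langle e_k,(\Theta-\alpha)\gamma^{(n)}\rangle u_k+iG_{-i}\gamma^{(n)}$$
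satisfies $\breve G_if=(L-\alpha)\gamma^{(n)}$. Hence
$$0=\langle g,f\rangle=\langle\gamma^{(n)},(\Theta-\alpha)\gamma^{(n)}\rangle+\bar\gamma_{n+1}\gamma_n+i\langle g,G_{-i}\gamma^{(n)}\rangle .$$

Taking imaginary parts gives $\operatorname{Im}(\bar\gamma_{n+1}\gamma_n)\to-\|g\|^2$. On the other hand, $\sum\min(\beta_n,\beta_{n+1})|\gamma_n\gamma_{n+1}|<\infty$, so $\liminf|\gamma_n\gamma_{n+1}|=0$. Thus $g=0$.

The same argument applies at $-i$. So $A_{\Theta-\alpha}$ is essentially self-adjoint, and $n_\pm(\alpha)=0$ by Theorem 1(c). ∎

## 6. Examples

**Robin conditions with an arbitrary coefficient.** Let $\Omega\subset\mathbb R^d$ be bounded and smooth, with $d=2$ or $3$. Let $A=\Delta$ with Neumann conditions, and let $\tau$ be the trace into $L^2(\partial\Omega)$. Its kernel and range are dense. It factors through $H^{3/2}(\partial\Omega)$, so its singular values are $O(n^{-3/(2d-2)})$ and it is Hilbert–Schmidt.

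Here $G_zq$ solves $(z-\Delta)u=0$, $\partial_\nu u=q$. The operator $Nq=(G_\circ q)|_{\partial\Omega}$ is compact and self-adjoint. For any measurable $\theta:\partial\Omega\to\mathbb R$, the parameter $\theta-N-\alpha$ encodes the condition
$$\phi=(\theta-\alpha)\,\partial_\nu\phi\quad\text{on }\partial\Omega .$$
By Lemma 5, (h1) fails for every $\alpha$ in the essential range of $\theta$. Even a simple zero of the coefficient is known to destroy self-adjointness [MR, NP].

Theorems 1 and 3 apply with no regularity assumption on $\theta$. For almost every $\alpha$, the resolvents at $i$ for the coefficient $\theta-\alpha+i\varepsilon$ converge in norm. The relaxed realization has both deficiency indices equal to $m_{ac}(\theta-N;\alpha)$, and the limit is a self-adjoint resolvent exactly when this number is zero.

For the last two examples, let $X=L^2(\mu)$ for a finite measure $\mu$ on $\mathbb R$, and let $\Theta$ be multiplication by $t$. Let $\tau u=\ell(u)\mathbf 1$, where $\ell\ne0$ is a graph-continuous functional.

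**Relaxation is needed in Theorem 3.** Take $\mu=\sum_{n\ge1}3^{-n}\sum_{j=0}^{2^n}\delta_{j2^{-n}}$. For non-dyadic $\alpha\in[0,1]$ we have $\int(t-\alpha)^{-2}d\mu\ge(4/3)^n$ for all $n$. The exact boundary condition makes $(t-\alpha)q$ constant, so it forces $q=0$. Thus $\overline{A_{\Theta-\alpha}}=S$, which is not self-adjoint. Yet $\widehat A_{\Theta-\alpha}$ is self-adjoint for almost every $\alpha$, by (6).

**The exceptional null set is needed.** Take $\mu=\sum_{n\ne0}n^{-2}\delta_{1/n}$. Then
$$\int\frac{d\mu(t)}{t+i\varepsilon}=-i\sum_{n\neq0}\frac{\varepsilon}{1+n^2\varepsilon^2}\longrightarrow-i\pi .$$
By (21), $M_\varepsilon(0)$ has a nonzero limit. So $\widehat A_\Theta$ is not self-adjoint, although $\Theta$ has pure point spectrum.
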